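\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,titlesec}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\bf\large\center}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}:}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}\par\noindent}

\begin{document}

\centerline{\large\textbf{Rerandomization in $2^K$ Factorial Designs with Many Covariates}}
\vspace{1pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
\noindent
Rerandomization discards allocations whose Mahalanobis distances exceed given thresholds. Branson, Dasgupta, and Rubin computed the resulting variance of factorial effect estimators, assuming normal covariate means and additive effects. We remove both assumptions and prove a finite-sample error bound that is uniform over all potential outcomes. For a fixed number of factors, the variance formula is asymptotically correct if and only if the largest leverage of the covariates tends to zero. Rerandomization can therefore remove all the variance explained by $p=o(n)$ well-spread covariates, where previous theory required $p=o(\log n)$. The number of balanced effects may grow as a small power of the inverse leverage, and the design may be unreplicated.

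\section{Introduction}

A $2^K$ factorial experiment compares all combinations of $K$ two-level factors. When its units are schools or patients, they usually come with many pre-treatment covariates, and chance imbalance in these covariates inflates the variance of every estimated effect. Branson, Dasgupta, and Rubin (2016), henceforth BDR, considered an experiment with 1,376 schools, five factors and about 50 covariates, and balanced nine of the covariates by rerandomization. How many covariates can be balanced before the theory of the method breaks down?

The main result of BDR, their Theorem 4, says that rerandomization multiplies the variance of a factorial effect estimator by $1-(1-v_a)R^2$. Here $R^2$ is the squared multiple correlation between outcome and covariates, and $v_a$ depends on the acceptance threshold. The result assumes additive effects and exactly normal covariate means. The second assumption cannot hold in a finite population.

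Li, Ding, and Rubin (2020) removed both assumptions in an asymptotic theory for a fixed number of factors, a fixed number $p$ of covariates and fixed thresholds. Han and Deng (2026) develop data-adaptive criteria for factorial designs. For two treatments, Wang and Li (2022) let $p$ grow and the threshold shrink. They need the acceptance probability to dominate the error of a Berry--Esseen approximation, and they reach the ideal factor $1-R^2$ when $p=o(\log n)$. To our knowledge this is the best available range for rerandomization; see also Cytrynbaum (2026). Many more covariates can be handled by changing the design, for instance to the Gram--Schmidt walk of Harshaw, et al.\ (2024). Guo, Spielman, and Zhang (2026) balance vectors with an Ising measure.

We keep the design of BDR and determine when its variance formula holds. For fixed $K$, the condition is that the largest leverage tends to zero. It involves neither the outcomes nor the acceptance probability, which may be exponentially small in $p$. The result is new even for two treatments.

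Section 2 reviews the treatment-versus-control case, and Section 3 sets up notation. Section 4 reduces the problem to an operator norm. Section 5 contains the main theorem and its converse, and Section 6 gives examples.

\section{Review of Rerandomization}

Morgan and Rubin (2012) randomize units to two equal groups until the squared Mahalanobis distance between the covariate means is at most $a$. If the means are normal, this multiplies their covariance by
\[
v_a=\frac1p\,\E[\chi^2_p\mid \chi^2_p\le a]\le\min(1,a/p),
\]
and it leaves unchanged the part of the outcome that is uncorrelated with the covariates. Li, Ding, and Rubin (2018) justified this picture asymptotically for fixed $p$ and $a$.

To keep $v_a$ away from one, $a/p$ must stay away from one. The acceptance probability is then exponentially small in $p$. Once $p$ is much larger than $\log n$, a normal approximation with polynomially small additive error says nothing about the accepted allocations. We will need approximations with small \textit{relative} error.

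\section{Notation for $2^K$ Designs}

There are $n=r2^K$ units, with $r\ge1$. Treatment combinations are the elements $\omega$ of the multiplicative group $\{-1,1\}^K$. Factorial effects are indexed by the set $F$ of nonempty subsets of $\{1,\dots,K\}$. We write $0$ for the empty set, $f\oplus g$ for the symmetric difference, and $\chi_f(\omega)=\prod_{k\in f}\omega_k$.

Following Dasgupta, Pillai, and Rubin (2015), the potential outcomes are fixed numbers, which we expand as
\[
Y_i(\omega)=\sum_{g\in F\cup\{0\}}\eta_{g,i}\,\chi_g(\omega).
\]
The vector $\eta_0\in\mathbb R^n$ holds the unit means, and the $f$th population effect is $\bar\theta_f=(2/n)\sum_i\eta_{f,i}$. Effects are \textit{additive} if $\eta_f$ is a constant vector for each $f\in F$.

The centered covariate matrix has rank $p\ge1$. Let $U$ be an $n\times p$ matrix whose columns are an orthonormal basis of its column space, and let $u_i$ be the $i$th row of $U$. Put
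\[
H=UU^T,\qquad \Pi=I-\one\one^T/n,\qquad h=\max_i|u_i|^2 .
\]
Thus $h$ is the largest leverage, and $h\ge p/n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

\section{The Rerandomized Design and an Exact Reduction}

Complete randomization draws treatments $\pi_1,\dots,\pi_n$ uniformly, subject to each combination being used $r$ times. Let $W_f=(\chi_f(\pi_i))_{i\le n}$ and $D_f=U^TW_f$. The usual estimator and the squared Mahalanobis distance for effect $f$ are
\[
\hat\theta_f=\frac2n\sum_iY_i(\pi_i)W_{f,i},\qquad M_f=\frac{n-1}{n}|D_f|^2 .
\]
Choose a set $F^*\subseteq F$ of $N\ge1$ effects and thresholds $a_f>0$ for $f\in F^*$. Rerandomization conditions on the event
\[
\A=\{M_f\le a_f\text{ for all }f\in F^*\}.
\]
This is the procedure of BDR, including their tiers of effects. Set $a_f=\infty$ for $f\notin F^*$, $v_f=v_{a_f}$, and $\alpha=\min(1,\min_fa_f/p)$. Define
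\[
C_f=\E[W_fW_f^T\mid\A],\qquad
\Delta_f=\Big\|\frac{n-1}{n}C_f-\Pi+(1-v_f)H\Big\|,\qquad \Delta=\max_{f\in F}\Delta_f ,
\]
with $\Delta=\infty$ if $\A$ is empty. These quantities do not involve the outcomes.

For $c\in\mathbb R^F$, let $\hat\theta_c=\sum_fc_f\hat\theta_f$ and $\bar\theta_c=\sum_fc_f\bar\theta_f$. When $\var(\hat\theta_c)>0$, put
\[
y_g=\sum_{f\in F}c_f\,\eta_{f\oplus g},\qquad R^2_{c,g}=\frac{|Hy_g|^2}{\sum_{e\in F}|\Pi y_e|^2}.
\]
Then $R^2_{c,g}$ is the share of $\var(\hat\theta_c)$ explained by $D_g$ under complete randomization.

\stmt{Theorem 1} Suppose $\A$ is nonempty. For all potential outcomes and all such $c$, we have $\E[\hat\theta_c\mid\A]=\bar\theta_c$ and
\begin{equation}\label{eq:general}
\bigg|\frac{\var(\hat\theta_c\mid\A)}{\var(\hat\theta_c)}-\Big(1-\sum_{g\in F^*}(1-v_g)R^2_{c,g}\Big)\bigg|\le\Delta .
\end{equation}
If effects are additive, distinct estimators $\hat\theta_f$ are exactly uncorrelated given $\A$, and with $R^2=|H\eta_0|^2/|\Pi\eta_0|^2$,
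\begin{equation}\label{eq:additive}
\sup_{\eta_0:\,\Pi\eta_0\ne0}\bigg|\frac{\var(\hat\theta_f\mid\A)}{\var(\hat\theta_f)}-\big(1-(1-v_f)R^2\big)\bigg|=\Delta_f .
\end{equation}

The proof is in the Appendix. By (\ref{eq:additive}), $\Delta$ is exactly the worst-case error of the formula of BDR. By (\ref{eq:general}), dropping additivity costs nothing further.

\section{Precision Properties with Many Covariates}

\stmt{Theorem 2} There are absolute constants $c_0,h_0>0$ with the following property. For any $n$, $K$, covariates and thresholds such that
\[
h\le h_0\qquad\text{and}\qquad N/\alpha\le h^{-c_0},
\]
the event $\A$ is nonempty and $\Delta\le h^{c_0}$.

\medskip
The hypotheses involve $n$ and $p$ only through $h$ and $\alpha$, and they involve $K$ only through $N$. The next result shows that the leverage must be small, whatever the covariates are.

\stmt{Theorem 3} If $\A$ is nonempty, then $\Delta_f\ge(1-v_f)h$ for every $f$. Moreover, for some $\eta_0\in\{-1,1\}^n$ the error in (\ref{eq:additive}) is at least $(1-v_f)p/(n-1)$.

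\medskip
Theorems 2 and 3 give the exact range of validity.

\stmt{Corollary 1} Consider a sequence of experiments in which $N$ is bounded (for example, $K$ is fixed), $\alpha$ is bounded away from zero, and $\min_fv_f$ is bounded away from one. Then $\Delta\to0$ if and only if $h\to0$.

\medskip
The thresholds may also shrink. Since $v_f\le a_f/p$, Theorems 1 and 2 give the following.

\stmt{Corollary 2} Suppose $h\le h_0$ and $N\le h^{-c_0/2}$, and take $a_f=h^{c_0/2}p$ for $f\in F^*$. Then, for all potential outcomes,
\[
\bigg|\frac{\var(\hat\theta_c\mid\A)}{\var(\hat\theta_c)}-\Big(1-\sum_{g\in F^*}R^2_{c,g}\Big)\bigg|\le2h^{c_0/2}.
\]

This is the precision one would expect from perfect balance. The estimators are also asymptotically normal.

\stmt{Theorem 4} Consider a sequence of experiments with $h\to0$ and $N/\alpha\le h^{-c_0}$. Let $y$ be a unit vector with $\one^Ty=0$, $Hy=0$ and $\max_i|y_i|\to0$. Then, for any $f\in F$, the law of $y^TW_f$ given $\A$ converges to the standard normal law.

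In particular, take the design of Corollary 2 and $f\in F^*$, and suppose that effects are additive or $K=1$. If $R^2$ is bounded away from one and the residual vector $e=(\Pi-H)\eta_0$ has $\max_i|e_i|/|e|\to0$, then, given $\A$,
\[
\frac{\hat\theta_f-\bar\theta_f}{\{(1-R^2)\var(\hat\theta_f)\}^{1/2}}
\]
converges in law to the standard normal.

\medskip
The proofs are in the Appendix. When $p$ is below a small power of $1/h$, we use exchangeable pairs (Stein 1986) with relative error bounds. For larger $p$, we pair the units so that the allocation becomes a vector of independent signs. An exponential tilt then moves the Mahalanobis distances to their thresholds. The tilted law is an Ising measure, and its Poincar\'e inequality comes from the Bochner method (Boudou, et al.\ 2006). That step is not new: spectral-gap criteria of this kind appear in S.~Wang (2026), Boban, Li, and Oveis Gharan (2026), and Guo, Spielman, and Zhang (2026), and Mikulincer and Sohn (2025) treat a related model. We include a short proof of the version we need.

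The main step is to pass from the tilted measure back to the hard thresholds. For this we prove a local normal approximation for the vector of Mahalanobis distances (Lemma 5). Its self-bounding argument is in the spirit of G\"otze (1991).

\section{Illustrations}

\textit{Many covariates.} Suppose $K$ is fixed and no leverage exceeds a constant multiple of the average $p/n$. For thresholds as in Corollary 1, the formula of BDR is uniformly valid exactly when $p=o(n)$. Corollary 2 gives ideal precision throughout this range.

\textit{Unreplicated designs.} Let $r=1$, so that $K=\log_2n$, and balance all main effects and two-way interactions. Then $N=K(K+1)/2$. Corollary 2 applies for large $n$ whenever $h\le n^{-b}$ for some fixed $b>0$.

\textit{Too many balanced effects.} Some restriction on $N$ is necessary. Let $K\ge3$, $r\ge2$ and $m=2^K/4$. Take one covariate, equal to $1$ on $m/2$ units, $-1$ on $m/2$ units and $0$ elsewhere. Take $F^*=F$ and $a_f=1/8$. Then $h=1/m$ and $Nh<4$. The event $\A$ is nonempty, since units with opposite covariate values can share a treatment combination.

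Let $n_\omega^\pm$ count the units with covariate $\pm1$ that receive $\omega$, and put $n_\omega=n_\omega^++n_\omega^-$. On $\A$, Parseval's identity gives $\sum_\omega(n^+_\omega-n^-_\omega)^2\le m/4$. Since $n_\omega^2+(n^+_\omega-n^-_\omega)^2\ge2n_\omega$, we get $\sum_\omega n_\omega^2\ge7m/4$. Let $\eta_0$ be $m^{-1/2}$ times the indicator of the $m$ units with nonzero covariate. Then, on $\A$,
\[
\sum_{f\in F}(\eta_0^TW_f)^2=\frac{2^K}{m}\sum_\omega n_\omega^2-m\ge\frac32\,2^K .
\]
Under complete randomization each summand has mean at most one. So, with additive effects and $R^2=0$, rerandomization \textit{raises} the variance of some $\hat\theta_f$ by at least half, although $h\to0$ as $K\to\infty$.

\section{Conclusion}

For a fixed number of factors, vanishing leverage is necessary and sufficient for the variance formula of rerandomization to hold uniformly, and neither normality nor additivity is needed. For a growing number of balanced effects our result is not sharp. The last example suggests that the right condition is $Nh/\alpha\to0$, whereas we need $N/\alpha\le h^{-c_0}$ with a small, unoptimized $c_0$. The constants are not meant for numerical use.

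Our results concern the uniform distribution on acceptable allocations. For large $p$, repeated rejection is too slow to sample from it. Efficient sampling, unequal group sizes and variance estimation are not treated here.

\section{Appendix}

\pf{Proof of Theorem 1}
Substituting the expansion of $Y_i$ gives $\hat\theta_c-\bar\theta_c=(2/n)\sum_{g\in F}y_g^TW_g$. For $s\in\{-1,1\}^K$, the map $(\pi_i)\mapsto(\pi_is)$ preserves complete randomization and $\A$, and it multiplies $W_g$ by $\chi_g(s)$. Averaging over $s$ gives $\E[W_g\mid\A]=0$ and $\E[W_gW_e^T\mid\A]=0$ for $g\ne e$. Hence
\[
\var(\hat\theta_c\mid\A)=\frac4{n^2}\sum_{g\in F}y_g^TC_gy_g .
\]
Without conditioning, the same identity holds with $n\Pi/(n-1)$ in place of $C_g$. The matrix defining $\Delta_g$ is symmetric and annihilates $\one$, so (\ref{eq:general}) follows. Under additivity, $\hat\theta_f-\bar\theta_f=(2/n)\eta_0^TW_f$, which gives the remaining claims. $\square$

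\pf{Proof of Theorem 3}
Since $C_f$ has unit diagonal, the matrix defining $\Delta_f$ has diagonal entries $(1-v_f)|u_i|^2$. This proves the first claim. For uniformly random $\eta_0\in\{-1,1\}^n$, the quadratic form of that matrix has mean $(1-v_f)p$, while $|\Pi\eta_0|^2$ has mean $n-1$. Both vanish when $\eta_0$ is constant, and the second claim follows. $\square$

\pf{Conventions for the remaining proofs}
Let $\kappa\ge\max\{2N/\alpha,\log(1/h)\}$. The letter $C$ denotes absolute constants. We write $A\lesssim B$ or $A=O(B)$ for $|A|\le\kappa^CB$. Each argument has a small parameter $\eps$, assumed to be below $\kappa^{-C}$ for a sufficiently large $C$. The proof of Theorem 2 checks this assumption.

From now on we multiply $M_f$ and $a_f$ by $n/(n-1)$, so that $M_f=|D_f|^2$ and $\A$ is unchanged. The function $v_a$ increases in $a$. The ratio $v_a/a$ decreases, because $\chi_p^2/a$ given $\chi_p^2\le a$ has density proportional to $x^{p/2-1}e^{-ax/2}$ on $[0,1]$. So $v_f$ changes by at most $1/(n-1)\le2h$. It therefore suffices to show that
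\begin{equation}\label{eq:goal}
\E[(y^TW_f)^2\mid\A]=1-(1-v_f)|U^Ty|^2+\text{small error},
\end{equation}
uniformly over $f$ and centered unit vectors $y$.

\stmt{Lemma 1} Let $W$ be uniform among sign vectors with sum zero. Let $x_i$ be vectors whose Gram matrix has norm at most $b$ and trace at most $t$. Then
\[
P\Big(\Big|\sum_iW_ix_i\Big|^2\ge x\Big)\le\exp\{(4t-x)/(8b)\}.
\]

\pf{Proof of Lemma 1}
Match the positive entries of $W$ to the negative entries at random. Given the pairs, their orientations are independent fair signs. Hence $\E e^{y^TW}\le e^{|y|^2}$ for every $y$. Let $Z=\sum_iW_ix_i$ and let $\xi$ be a standard normal vector. Then
\[
\E e^{|Z|^2/(8b)}=\E e^{\xi^TZ/(2\sqrt b)}\le\E\exp\Big\{\sum_i(\xi^Tx_i)^2/(4b)\Big\}\le e^{t/(2b)},
\]
using $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. Markov's inequality finishes the proof. $\square$

\stmt{Lemma 2} There is an absolute constant $C_0\ge1$ such that, if $(\kappa p)^{C_0}h^{1/20}\le1$, then $\A$ is nonempty and $\Delta\le(\kappa p)^{C_0}h^{1/20}$.

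\pf{Proof of Lemma 2}
In this proof $\eps=h^{1/20}$, and $\kappa p$ replaces $\kappa$ in the conventions. Let $Y=y^TW_f$, $D=(D_g)_{g\in F^*}$ and $T=(Y,D)$. Each coordinate of $T$ has the form $x^TW_g$ for a centered unit vector $x$. Let $G=(G_Y,G_D)$ be a centered normal vector whose covariance $\Sigma_0$ has the corresponding entries $1\{g=g'\}x^Tx'$. Then $G_D$ is standard normal. With $\K=\{D:|D_g|^2\le a_g\text{ for all }g\}$, spherical symmetry gives
\[
\E[G_Y^2\mid G_D\in\K]=1-(1-v_f)|U^Ty|^2 .
\]
Also $P(G_D\in\K)\ge P(\chi^2_1\le\alpha)^{pN}\ge e^{-1/(2\eps)}$.

Swap the treatments of two independently and uniformly chosen units. This preserves the law of $\pi$. Let $\dot T=(\dot Y,\dot D)$ be the change in $T$. If the units are $i$ and $j$, the coordinate $x^TW_g$ changes by $(W_{g,j}-W_{g,i})(x_i-x_j)$. Summing over $i,j$ gives
\[
\E[\dot T\mid\pi]=-\frac2nT,\qquad \E[\dot T\dot T^T\mid\pi]=\frac4n(\Sigma_0+\mathcal E),
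\]
where $\mathcal E$ has entries
\[
\frac{1\{g\ne g'\}}2\sum_ix_ix_i'W_{g\oplus g',i}+\frac{(x^TW_g)(x'^TW_{g'})+(x^TW_{g'})(x'^TW_g)}{2n}.
\]
If $g\ne g'$, one of $x,x'$ is a column of $U$, so $\sum_i(x_ix_i')^2\le h$. Since $1/n\le h$, Lemma 1 gives
\[
\E[(1+Y^2)\|\mathcal E\|;\ \|\mathcal E\|>h^{1/4}]\lesssim e^{-1/\eps}.
\]
Also $|\dot Y|\le4$, $|\dot D|\lesssim h^{1/2}$ and $n\E[|\dot T|^2\mid\pi]\lesssim1$.

Fix a smooth increasing step $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
w(D)=\exp\Big\{-\eps^{-1}\sum_{g\in F^*}\vartheta\Big(\frac{|D_g|/\sqrt{a_g}-1}{\eps}\Big)\Big\}.
\]
Then $1_\K\le w\le1_{(1+\eps)\K}+e^{-1/\eps}$, and $\|\nabla^kw\|\lesssim\eps^{-2k}w$ for $k\le3$. Let $\Psi(T)=\Phi(Y)w(D)$, with $\Phi=1$ or $\Phi=1+Y^2$. Define
\[
\Psi_\tau(x)=\E\Psi(e^{-\tau}x+\sqrt{1-e^{-2\tau}}\,G),\qquad \varphi(\tau)=\E\Psi_\tau(T),
\]
so that $\varphi'(\tau)=\E[\tr(\Sigma_0\nabla^2\Psi_\tau)-T^T\nabla\Psi_\tau]$.

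Expand the identity $\E[\Psi_\tau(T+\dot T)-\Psi_\tau(T)]=0$ to second order. Along the segment, $\Psi_\tau$ changes by a bounded factor. Because $\Phi'''=0$, the remainder is $O(e^{-3\tau}\eps^{-6}|\dot D||\dot T|^2\Psi_\tau(T))$. Therefore
\[
|\varphi'(\tau)|\lesssim e^{-2\tau}\{(\eps^{-4}h^{1/4}+\eps^{-6}h^{1/2})\varphi(\tau)+\eps^{-4}e^{-1/\eps}\}.
\]
Since $\varphi(\infty)=\E\Psi(G)\ge e^{-1/(2\eps)}$, Gronwall's inequality gives $\E\Psi(T)=(1+O(\eps))\E\Psi(G)$. The same argument applies to $w((1+\eps)D)$, which lies between $1_{\K/(1+\eps)}$ and $1_\K+e^{-1/\eps}$.

Finally, rescaling the normal vector shows that dilating a set by $1+\eps$ multiplies the integral of $\Phi(G_Y)$ over $\{G_D\in\text{set}\}$ by at most $(1+\eps)^{pN+3}$. Hence
\[
\E[\Phi(Y);\A]=(1+O(\eps))\,\E[\Phi(G_Y);G_D\in\K].
\]
The ratio of the results for the two choices of $\Phi$ gives (\ref{eq:goal}) with error $O(\eps)$. $\square$

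\pf{Quadratic constraints on independent signs}
For larger $p$, put $\eps=\max(h,1/p)$ and $\delta=\eps^{1/4}$. Lemmas 3--6 concern the following setting. We are given at most $N$ positive semidefinite $m\times m$ matrices $A_g$, each of rank at most $p$, such that
\begin{equation}\label{eq:cube}
\|A_g\|\le2,\qquad(A_g)_{ii}\le4\eps,\qquad\tr(A_gA_e)\le p\sqrt\eps\quad(g\ne e).
\end{equation}
We are also given thresholds $a_g\ge\alpha p$. For $z\in\{-1,1\}^m$, let $M_g=z^TA_gz$. For $\lambda_g\in[0,2/\alpha]$, put
\[
J=\sum_g\lambda_gA_g,\qquad\Sigma=(I+J)^{-1},\qquad\mu(z)\propto e^{-z^TJz/2}.
\]
In these four lemmas, $\E$ and $\|\cdot\|_q$ refer to $\mu$, while $P_0$ and $\E_0$ refer to uniform signs.

Let $z^i$ be $z$ with its $i$th sign flipped. Define
\[
\partial_i\Psi=z_i\{\Psi(z)-\Psi(z^i)\}/2,\qquad|\nabla\Psi|^2=\sum_i\{\Psi(z)-\Psi(z^i)\}^2 .
\]
Write $L^\circ$ for a matrix $L$ with its diagonal removed, and let $\gamma=J^\circ z$. Given the other signs, $z_i$ has mean $t_i=-\tanh\gamma_i$. Hence, for every $\Psi$,
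\begin{equation}\label{eq:ibp}
\E[(z_i-t_i)\Psi]=\E[(1-t_i^2)\partial_i\Psi].
\end{equation}

\stmt{Lemma 3} For every $\Psi$ and $q\ge2$, we have $\|\Psi-\E\Psi\|_q\le4q\,\||\nabla\Psi|\|_q$.

\pf{Proof of Lemma 3}
Let $L_i\Psi=(z_i-t_i)\partial_i\Psi$. This is $\Psi$ minus its conditional mean given the other signs, so $L_i$ is an orthogonal projection. Fix $i\ne j$ and all other signs. The four remaining weights are proportional to $\exp(xz_i+x'z_j-J_{ij}z_iz_j)$ for some $x,x'$. Thus
\[
\mu(z)|z_i-t_i||z_j-t_j|\ \propto\ \frac{e^{J_{ij}z_iz_j}}{\cosh(x-J_{ij}z_j)\cosh(x'-J_{ij}z_i)} .
\]
The logarithm of this expression is a constant plus $J_{ij}(z_i+t_i)(z_j+t_j)$, up to an error of at most $CJ_{ij}^2$, uniformly in $x,x'$. So
\[
\mu(z)|z_i-t_i||z_j-t_j|\,\{1-J_{ij}(z_i+t_i)(z_j+t_j)+\text{error}\}
\]
is a positive constant on the four points, again with an error of at most $CJ_{ij}^2$.

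Multiply by $z_iz_j\partial_i\Psi\,\partial_j\Psi$, whose sum over the four points is a square. With $\xi_i=(1-t_i^2)\partial_i\Psi$, we obtain
\[
\E[L_i\Psi\,L_j\Psi]\ge J_{ij}\E[\xi_i\xi_j]-CJ_{ij}^2\|L_i\Psi\|_2\|L_j\Psi\|_2 .
\]
Now $J$ is positive semidefinite, $\sum_jJ_{ij}^2\le\|J\|J_{ii}\lesssim\eps$, $J_{ii}\lesssim\eps$, and $\|\xi_i\|_2\le\|L_i\Psi\|_2$. Summing over $i,j$ gives $\|\sum_iL_i\Psi\|_2^2\ge\frac12\sum_i\|L_i\Psi\|_2^2$. So the nonzero eigenvalues of $\sum_iL_i$ are at least $1/2$, and
\[
\var\Psi\le2\sum_i\|L_i\Psi\|_2^2\le2\sum_i\E\{\Psi(z)-\Psi(z^i)\}_+^2 .
\]

The passage to moments is standard (Aida and Stroock 1994). If $\Psi$ has median zero, apply the last bound to $\Psi_+^{q/2}$, whose second moment is at most twice its variance. This gives $\E\Psi_+^q\le q^2\E[\Psi_+^{q-2}|\nabla\Psi|^2]$, so $\|\Psi_+\|_q\le q\||\nabla\Psi|\|_q$ by H\"older's inequality. Repeat for $-\Psi$ and recenter. $\square$

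\pf{Consequences of Lemma 3}
Since $\mu$ is symmetric, Lemma 3 and Minkowski's inequality give
\begin{equation}\label{eq:linquad}
\|y^Tz\|_q\le8q|y|,\qquad\|z^TLz-\E z^TLz\|_q\le Cq^2\|L^\circ\|_F .
\end{equation}

Let $b_i=\sum_g(A_g)_{ii}$, so that $b_i\lesssim\eps$ and $\sum_ib_i\lesssim p$. Let $P_g=\Sigma A_g=A_g-J\Sigma A_g$. Each of $J$, $A_g$, $P_g$ has norm $O(1)$, has $i$th row and column of squared length $O(b_i)$, and has $i$th diagonal entry $O(b_i)$. Define the vectors
\[
V_i=((P_g^\circ z)_i)_g,\qquad d_i=(\partial_iM_g)_g=(2(A_g^\circ z)_i)_g,\qquad x_i=(\gamma_i,d_i,V_i).
\]
None of them depends on $z_i$. By (\ref{eq:linquad}), $\|x_i\|_q\lesssim q\sqrt{b_i}$ for all $q\ge2$. From now on $q$ is at most a fixed power of $\kappa$. Then $\|e^{C|x_i|/\delta}\|_q\le2$.

Let $\psi_i$ be twice continuously differentiable functions. Let $H_i$ be the largest norm of the Hessian of $\psi_i$ within distance $\delta$ of $x_i$. Flipping $z_j$ moves $x_i$ by $-2z_jL_{ij}$, where the vector $L_{ij}$ lists entries of the matrices above and has length at most $\delta/2$. In the Taylor expansion of $\sum_i\psi_i(x_i)$, the linear terms are controlled by the operator norms. The remainders satisfy
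\[
\sum_j\Big(\sum_i|L_{ij}|^2H_i\Big)^2\lesssim\eps\sum_ib_iH_i^2
\]
by Cauchy--Schwarz. Lemma 3 then yields
\[
\Big\|\sum_i\psi_i(x_i)-\E\sum_i\psi_i(x_i)\Big\|_q^2\lesssim\sum_i\big(\|\nabla\psi_i(x_i)\|_q^2+\eps b_i\|H_i\|_q^2\big).
\]

We use this bound four times. Put $\psi(x)=x-\tanh x$, for which $|\psi(x)|\le|x|^3$, $|\psi'(x)|\le x^2$ and $|\psi''(x)|\le2\min(1,|x|)$. Put also
\[
\Gamma=\sum_i(1-t_i^2)V_id_i^T,\qquad\Lambda=\sum_i|x_i|^3e^{|x_i|/\delta}.
\]
After subtracting their means, the following sums have $L^q$ norms bounded as shown:
\begin{equation}\label{eq:four}
\sum_iy_i\psi(\gamma_i):\ O(\eps|y|);\qquad\sum_iV_i\psi(\gamma_i):\ O(\eps\sqrt p);\qquad\Gamma:\ O(\sqrt p);\qquad\Lambda:\ O(\sqrt{\eps p}).
\end{equation}
The first sum is odd in $z$, so it has mean zero. Also $\E\Lambda\lesssim p\sqrt\eps$.

\stmt{Lemma 4}
\begin{enumerate}
\item[(a)] $\|\E zz^T-\Sigma\|\lesssim\eps$, and hence $\E M_g=\tr(A_g\Sigma)+O(\eps p)$.
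\item[(b)] One can choose $\lambda$ so that $\E M_g\le a_g$ for all $g$, with equality when $\lambda_g>0$.
\item[(c)] Let $T=(M-\E M)/\sqrt p$, where $M=(M_g)_g$. Then $p^{-1/2}\sum_iV_i(z_i-t_i)=T+e_0$, with $\|e_0\|_q\lesssim\eps$.
\item[(d)] Let $\Xi$ be the symmetric part of $\E\Gamma/p$. If $\tr A_g\ge\alpha p/2$ for all $g$, then $\Xi$ is positive definite and $\|\Xi\|+\|\Xi^{-1}\|\lesssim1$.
\end{enumerate}

\pf{Proof of Lemma 4}
With $\psi$ applied to each coordinate,
\begin{equation}\label{eq:zt}
z-t=(I+J)z-\diag(J)z-\psi(\gamma).
\end{equation}
For unit vectors $y,y'$, identity (\ref{eq:ibp}) gives $\E[y^T(z-t)\,z^Ty']=y^Ty'+O(\eps)$. By (\ref{eq:linquad}) and (\ref{eq:four}), it follows that $(I+J)\E zz^T=I+O(\eps)$ in operator norm. This proves (a).

For (b), minimize $\log\E_0\exp\{-\sum_g\lambda_g(M_g-a_g)/2\}$ over the box of allowed $\lambda$. The $g$th partial derivative is $(a_g-\E M_g)/2$. Since $J-\lambda_gA_g$ is positive semidefinite, $\tr(A_g\Sigma)\le p/\lambda_g$. So the derivative is positive when $\lambda_g=2/\alpha$, and the minimizer has no such coordinate. The first-order conditions give (b).

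For (c), insert (\ref{eq:zt}) and use $P_g^T(I+J)=A_g$. Then $\sum_iV_{ig}(z_i-t_i)$ equals
\[
M_g-z^T\diag(P_g)(I+J)z-z^T(P_g^\circ)^T\diag(J)z-\sum_iV_{ig}\psi(\gamma_i).
\]
It has mean zero by (\ref{eq:ibp}). The off-diagonal parts of the two middle matrices have Frobenius norm $O(\eps\sqrt p)$. Now apply (\ref{eq:linquad}) and (\ref{eq:four}).

For (d), dropping the factors $1-t_i^2$ and restoring the diagonals changes $\E\Gamma$ by $O(p\sqrt\eps)$. So, by (a), $\E\Gamma_{ge}=2\tr(A_g\Sigma A_e\Sigma)+O(p\sqrt\eps)$. Let $c$ be a unit vector and $A=\sum_gc_gA_g$. Then
\[
\|I+J\|^{-2}\|A\|_F^2\le\tr(A\Sigma A\Sigma)\le\|A\|_F^2\lesssim p .
\]
By the rank bound and (\ref{eq:cube}), $\|A\|_F^2\ge\alpha^2p/4-Np\sqrt\eps$. This proves (d). $\square$

\medskip
Fix $\lambda$ as in (b). Let $Y=y^Tz$ with $|y|\le2$. Let $\Phi$ be one of $1$, $1+Y^2$ and $2+\cos\theta Y$, with $|\theta|\le\kappa$. Let $\E'$ denote expectation under $\Phi\mu/\E\Phi$. Let $G$ and $\xi$ be centered normal vectors with covariance $\Xi$, independent of each other and of $z$. For bounded measurable $w\ge0$, define
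\[
\|w\|_*=\sup_x\E w(x+\xi).
\]

\stmt{Lemma 5} Suppose $\tr A_g\ge\alpha p/2$ for all $g$. Let $\ell\ge\kappa^2$ be a fixed power of $\kappa$, and put $\eta=e^{-\ell/2}$. There is $0<\sigma\lesssim\delta/\sqrt p$ such that, for all bounded measurable $w\ge0$,
\[
|\E'w(T+\sigma\xi)-\E w(G+\sigma\xi)|\lesssim\delta\,\{\E w(G+\sigma\xi)+\eta\|w\|_*\}.
\]

\pf{Proof of Lemma 5}
\textit{Step 1: derivative bounds.} We write $N$ for the dimension of $T$. Let $\zeta$ be an independent vector such that $\Xi^{-1/2}\zeta$ has density proportional to $e^{-|x|}$. Let $\phi$ and $\tilde\phi$ be the densities of $\Xi^{-1/2}\xi$ and $\Xi^{-1/2}(\xi+\zeta)$. Then $e^{-|x|}\le e^{\sqrt N}(2\sqrt N)^N\tilde\phi(x)\le e^{\ell/2}\tilde\phi(x)$. For $k\le3$ and all $x,v$,
\begin{equation}\label{eq:kernel}
\|\nabla^k\phi(x-v)\|\le C\ell^3e^{4\ell|v|}\{\phi(x)+\eta\tilde\phi(x)\},\qquad\phi(x)1\{|x|>\ell\}\le C\eta\tilde\phi(x).
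\end{equation}
Indeed, the left side of the first bound is at most $C(1+|x-v|)^3\phi(x-v)$. For $|x|\le\ell$, use $\phi(x-v)\le e^{\ell|v|}\phi(x)$. For $|x|>\ell$, bound it by $Ce^{-2|x-v|}\le Ce^{2|v|}e^{-\ell}e^{-|x|}$; this also gives the second bound.

With $\sigma_\tau=\sqrt{1-e^{-2\tau}}$, put
\[
w_\tau(x)=\E w(e^{-\tau}x+\sigma_\tau\xi),\qquad\tilde w_\tau(x)=w_\tau(x)+\eta\,\E w(e^{-\tau}x+\sigma_\tau\xi+\sigma_\tau\zeta).
\]
By (\ref{eq:kernel}), there is a constant $C_1$ such that
\[
\|\nabla^kw_\tau(x+v)\|\lesssim(e^{-\tau}/\sigma_\tau)^k\exp(\kappa^{C_1}|v|/\sigma_\tau)\,\tilde w_\tau(x).
\]
Define $\tau_0$ by $\sigma_{\tau_0}=2\kappa^{C_1}\delta/\sqrt p$. Flipping $z_i$ moves $T$ by a distance $2|d_i|/\sqrt p$. So, for $\tau\ge\tau_0$, the exponential factor along that segment is at most $e^{|x_i|/\delta}$.

\textit{Step 2: the constant to be bounded.} Put $\N(w)=\E w(G)+\eta\|w\|_*$. Let $\Theta\ge1$ be the least constant such that $\E'w_\tau(T)\le\Theta\N(w)$ for all $w$ and all $\tau\ge\tau_0$. It is finite, because $w_\tau\le\sigma_\tau^{-N}\|w\|_*$. Averaging translates of $w$ does not increase $\|w\|_*$. Hence
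\[
\E'\tilde w_\tau(T)\le3\Theta\N(w),\qquad\sup\tilde w_\tau\le2\sigma_\tau^{-N}\N(w)/\eta .
\]
H\"older's inequality with $q=10N+\ell$ now gives, for every $\Psi$,
\begin{equation}\label{eq:holder}
\E'[|\Psi|\,\tilde w_\tau(T)]\lesssim\|\Psi\|_{2q}\,\sigma_\tau^{-1/10}\,\Theta\N(w).
\end{equation}

\textit{Step 3: integration by parts.} We have
\[
\frac{d}{d\tau}\E'w_\tau(T)=\E'[\tr(\Xi\nabla^2w_\tau)-T^T\nabla w_\tau].
\]
By (\ref{eq:ibp}) and Lemma 4(c),
\[
\E[\Phi\,(T+e_0)^T\nabla w_\tau(T)]=\frac1{\sqrt p}\sum_i\E\Big[(1-t_i^2)V_i^T\big\{\Phi\,\partial_i(\nabla w_\tau(T))+\partial_i\Phi\,\nabla w_\tau(T(z^i))\big\}\Big].
\]
Expand the right side around $T(z)$. The leading term is $\E[\Phi\tr(\Gamma\nabla^2w_\tau)]/p$. Since $\Phi\ge1$, we obtain
\[
\Big|\frac{d}{d\tau}\E'w_\tau(T)\Big|\lesssim e^{-\tau}\,\E'\Big[\Big(\frac{e_1}{\sigma_\tau}+\frac{e_2}{\sigma_\tau^2}+\frac{\Lambda}{p^{3/2}\sigma_\tau^3}\Big)\tilde w_\tau(T)\Big],
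\]
where
\[
e_1=|e_0|+\frac1{\sqrt p}\Big|\sum_i(1-t_i^2)\partial_i\Phi\,V_i\Big|,\qquad
e_2=\frac1p\|\Gamma-\E\Gamma\|+\frac1p\sum_i|\partial_i\Phi||x_i|^2e^{|x_i|/\delta}.
\]
Here $\partial_i\Phi=y_i\Phi'(Y)+O(y_i^2)$. The sum $\sum_iy_iV_i$ is linear in $z$, so its $L^{4q}$ norm is $O(1)$. Also $\sum_i|y_i|b_i^{3/2}\lesssim\eps\sqrt p$ and $\sum_i|y_i|b_i\lesssim\sqrt{\eps p}$. With (\ref{eq:four}) and $1/p\le\eps$, these give
\[
\|e_1\|_{2q}\lesssim\sqrt\eps,\qquad\|e_2\|_{2q}\lesssim p^{-1/2}.
\]

Apply (\ref{eq:holder}) to $e_1$, $e_2$ and $\Lambda-\E\Lambda$. The constant $\E\Lambda$ needs no H\"older step. The derivative is therefore
\[
O\Big(\Theta\N(w)\,e^{-\tau}\Big\{\frac{\sqrt\eps}{\sigma_\tau^{1.1}}+\frac{1}{\sqrt p\,\sigma_\tau^{2.1}}+\frac{\sqrt\eps}{\sqrt p\,\sigma_\tau^{3}}+\frac{\sqrt\eps}{p\,\sigma_\tau^{3.1}}\Big\}\Big).
\]
Recall that $\sigma_\tau$ is of order $\sqrt\tau$ for $\tau\le1$, and that $\sigma_{\tau_0}\ge\delta/\sqrt p$. Against $e^{-\tau}d\tau$ on $[\tau_0,\infty)$, the four terms in braces integrate to at most constant multiples of
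\[
\sqrt\eps,\qquad p^{-0.45}\delta^{-0.1},\qquad\sqrt\eps/\delta,\qquad\sqrt\eps\,p^{-0.45}\delta^{-1.1}.
\]
Each of these is at most $\delta$. Hence $|\E'w_\tau(T)-\E w(G)|\lesssim\delta\Theta\N(w)$ for all $\tau\ge\tau_0$.

This gives $\Theta\le1+O(\delta)\Theta$, so $\Theta\le2$. Now take $\tau=\tau_0$, replace $w(x)$ by $w(e^{\tau_0}x)$, and set $\sigma=e^{\tau_0}\sigma_{\tau_0}$. The replacement does not increase $\|w\|_*$, and $e^{\tau_0}G$ has the law of $G+\sigma\xi$. $\square$

\stmt{Lemma 6} Let $\mathcal B=\{M_g\le a_g\text{ for all }g\}$, with no assumption on the traces. Then $P_0(\mathcal B)\ge\exp(-\kappa^Cp)$ and $\E_0[\Phi\mid\mathcal B]=(1+O(\delta))\E\Phi$. In particular,
\[
\E_0[(y^Tz)^2\mid\mathcal B]=y^T\Sigma y+O(\delta).
\]

\pf{Proof of Lemma 6}
Suppose first that $\tr A_g\ge\alpha p/2$ for all $g$. The law $P_0(\cdot\mid\mathcal B)$ is proportional to $w(T)\mu$, where
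\[
w(x)=\prod_ge^{\lambda_g\sqrt p\,x_g/2}\,1\{x_g\le\bar a_g\},\qquad\bar a_g=(a_g-\E M_g)/\sqrt p .
\]
By Lemma 4(b), $\bar a_g\ge0$ and $\lambda_g\bar a_g=0$. So each factor of $w$ is at most one.

Let $Z=\E w(G+\sigma\xi)$, and let $I_g=\min\{1,1/(\lambda_g\sqrt p)\}$. By Lemma 4(d), the density of $G+\sigma\xi$ is at least $e^{-\kappa^C}$ on $[-1,0]^N$. Hence $Z\ge e^{-\kappa^C}\prod_gI_g$. The density of $\xi$ is at most $e^{\kappa^C}$ times a product of normal densities with variance $\|\Xi\|$. Hence $\|w\|_*\le e^{\kappa^C}\prod_gI_g$. These constants do not depend on $\ell$. Since $\log(1/\eps)\le\kappa$, we may fix $\ell$ so that
\[
\eta\le\eps,\qquad\eta\|w\|_*\le\eps Z .
\]
We also have $Z\ge e^{-\kappa^C}p^{-N/2}$.

Put $\rho=\sigma\ell\|\Xi\|^{1/2}\lesssim\delta/\sqrt p$ and $w^\pm(x)=w(x\mp\rho\one)$. On the event $|\Xi^{-1/2}\xi|\le\ell$, we have $|\sigma\xi|\le\rho$, and so
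\[
(1-O(\delta))\,w^-(T+\sigma\xi)\le w(T)\le(1+O(\delta))\,w^+(T+\sigma\xi).
\]
By (\ref{eq:kernel}), the complementary event has probability $O(\eta)$. Its contribution to $\E'w^-(T+\sigma\xi)$ is at most $C\eta\,\E'w^-(T+\sigma\xi+\sigma\zeta)$. This is $O(\eta\|w\|_*)$, by Lemma 5 applied to $\E w^-(\cdot+\sigma\zeta)$.

The case $k=1$ of (\ref{eq:kernel}) gives $\E w^\pm(G+\sigma\xi)=Z+O(\rho(Z+\eta\|w\|_*))$. Applying Lemma 5 to $w^\pm$, we conclude that
\begin{equation}\label{eq:window}
\E[\Phi\,w(T)]=(1+O(\delta))\,Z\,\E\Phi .
\end{equation}

Now allow constraints with $\tr A_g<\alpha p/2$. By Lemma 4, they have $\E M_g\le3\alpha p/4$ and $\lambda_g=0$, so they do not affect $\mu$. Prove (\ref{eq:window}) without them; it is trivial if no constraint remains. By (\ref{eq:linquad}), each omitted constraint fails with $\mu$-probability at most $(\kappa^C/\sqrt p)^q\le p^{-q/4}$. Take $q$ to be a large enough power of $\kappa$. By Cauchy--Schwarz, restoring these constraints changes the left side of (\ref{eq:window}) by $O(\eps Z)$.

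Dividing (\ref{eq:window}) by its case $\Phi=1$ gives the formula for $\E_0[\Phi\mid\mathcal B]$. Lemma 4(a) then gives the second moment. Finally,
\[
P_0(\mathcal B)\ge\mu(\mathcal B)\,\E_0e^{-z^TJz/2}\ge\tfrac12Ze^{-\tr J/2}\ge e^{-\kappa^Cp}.\qquad\square
\]

\pf{Proof of Theorem 2}
Take $\kappa=2h^{-c_0}$, which exceeds $\log(1/h)$ once $h_0$ is small. Let $c_1=1/(40C_0)$. If $p\le h^{-c_1}$, Lemma 2 gives $\Delta\le\kappa^{C_0}h^{1/40}$. If $p>h^{-c_1}$, then $\eps\le h^{c_1}$, and we show below that $\Delta\lesssim\delta\le h^{c_1/4}$. In both cases, small enough $c_0$ and $h_0$ give all the smallness assumptions and the bound $\Delta\le h^{c_0}$.

\textit{Step 1: pairing.} Fix $f\in F$. Independently of $\pi$, draw $s$ uniformly from $\{s:\chi_f(s)=-1\}$. For each unordered pair $\{\omega,\omega s\}$, match the units receiving $\omega$ to those receiving $\omega s$ by an independent uniform bijection. List the $m=n/2$ pairs of units as $i_k<j_k$, and write $i'$ for the partner of $i$. Let $\omega_k$ be the treatment in pair $k$ with $\chi_f(\omega_k)=1$.

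Let $\mathcal P$ record $s$, the pairs and the $\omega_k$. Put $z_k=1$ if unit $i_k$ receives $\omega_k$, and $z_k=-1$ otherwise. Under complete randomization, $z$ is uniform given $\mathcal P$, because all compatible choices of allocation and matching are equally likely.

If $\chi_g(s)=1$, then $D_g$ is determined by $\mathcal P$. If $\chi_g(s)=-1$, then $D_g=B_g^Tz$, where $B_g$ has rows $\chi_g(\omega_k)\bar u_k$ and $\bar u_k=u_{i_k}-u_{j_k}$. Similarly $y^TW_f=\tilde y^Tz$, where $\tilde y_k=y_{i_k}-y_{j_k}$.

Let $F_s=\{g\in F^*:\chi_g(s)=-1\}$. The matrices $A_g=B_gB_g^T$, $g\in F_s$, satisfy the first two conditions in (\ref{eq:cube}). Call $\mathcal P$ \textit{good} if they satisfy the third. For distinct $g,e\in F_s$,
\[
\tr(A_gA_e)=\Big\|\sum_k\chi_{g\oplus e}(\omega_k)\,\bar u_k\bar u_k^T\Big\|_F^2 .
\]
The character $\chi_{g\oplus e}$ is constant on each $\{\omega,\omega s\}$ and equals $1$ on half of them. So, given $s$ and the pairs of units, the signs in this sum are uniform with sum zero. The Gram matrix $((\bar u_k^T\bar u_l)^2)_{k,l}$ has row sums at most $8h$ and trace at most $8hp$. By Lemma 1, for every $s$,
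\[
P(\mathcal P\text{ is not good}\mid s)\le N^2\exp\{p/2-p/(64\sqrt h)\}\le\exp(-ph^{-1/3}).
\]

\textit{Step 2: the acceptance probability.} For $F'\subseteq F^*$, let $\A(F')$ be the event that the constraints in $F'$ hold. Apply Step 1 with some $f\in F'$ and a fixed $s$. The set $F'\setminus F_s$ is strictly smaller than $F'$, and $\A(F'\setminus F_s)$ is determined by $\mathcal P$. Lemma 6 gives
\[
P(\A(F'))\ge e^{-\kappa^Cp}\{P(\A(F'\setminus F_s))-\exp(-ph^{-1/3})\}.
\]
By induction, $P(\A(F'))\ge(e^{-\kappa^Cp}/2)^{|F'|}$. So $P(\A)\ge e^{-\kappa^Cp}$, with a larger $C$.

Let $y$ be a centered unit vector and $\Omega=1+\max_g\|C_g\|$. By Cauchy--Schwarz and Lemma 1, pairings that are not good contribute $O(\eps)$ to $\E[1+(y^TW_f)^2\mid\A]$. Likewise, splitting according to whether $|D_e|^2$ exceeds $\kappa^Cp$ for a large $C$ gives
\begin{equation}\label{eq:fourth}
\E[(y^TW_g)^2|D_e|^2\mid\A]\lesssim p\,\Omega\qquad(g,e\in F).
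\end{equation}

\textit{Step 3: pairing nearly preserves inner products.} Define
\[
\mathcal R(y)=\sum_{g\in F_s\cup\{f\}}\big|B_g^T\tilde y-1\{g=f\}U^Ty\big| .
\]
We claim that
\begin{equation}\label{eq:R}
\E[\mathcal R(y)^2\mid\A]\lesssim h\Omega,\qquad\E[|\tilde y|^2\mid\A]=1+O(h\Omega).
\end{equation}
For the second claim, write $|\tilde y|^2=1-\sum_iy_iy_{i'}$. Given $\pi$, the partner $i'$ is uniform among the units whose entry of $W_f$ is opposite to that of $i$. So $\E[|\tilde y|^2\mid\pi]=1+(y^TW_f)^2/n$.

For the first claim, put $b=g\oplus f$ and $W_0=\one$. Then
\[
B_g^T\tilde y=\sum_iW_{b,i}y_iu_i-S,\qquad S=\sum_iW_{b,i}y_iu_{i'} .
\]
The first sum equals $U^Ty$ if $b=0$. Otherwise its mean square given $\A$ is at most $\Omega\sum_iy_i^2|u_i|^2\le h\Omega$.

Now fix $\pi$ and $s$. Let $S_\omega$ be the part of $S$ that comes from the units receiving $\omega$. It is constant if $r=1$. Otherwise, the variance formula for a random bijection bounds the trace of its covariance by $\frac r{r-1}h\sum_{\pi_i=\omega}y_i^2$. Different pairs $\{\omega,\omega s\}$ are independent, so the trace of the covariance of $S$ is at most $4h$. By Fourier inversion,
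\[
\E[S\mid\pi,s]=\frac1r\sum_\omega\chi_b(\omega)\Big(\sum_{\pi_i=\omega}y_i\Big)\Big(\sum_{\pi_j=\omega s}u_j\Big)=\frac1n\sum_{e}\chi_e(s)\,(y^TW_{e\oplus b})\,D_e .
\]
The terms with $e=0$ or $e=b$ vanish. Since $s$ is uniform on half of the group, Parseval's identity bounds the mean square of this expression over $s$ by $2n^{-2}\sum_e(y^TW_{e\oplus b})^2|D_e|^2$. By (\ref{eq:fourth}), the expectation of that bound given $\A$ is $O(2^Kp\Omega/n^2)=O(h\Omega)$. This proves (\ref{eq:R}).

\textit{Step 4: the variance.} Fix a good $\mathcal P$ that is compatible with $\A$. Take $\lambda$, $J$ and $\Sigma$ from Lemma 4(b) for the constraints in $F_s$, and set $\lambda_f=0$ if $f\notin F^*$. By Lemma 6,
\[
\E[(y^TW_f)^2\mid\A,\mathcal P]=\tilde y^T\Sigma\tilde y+O(\delta).
\]
Let $\beta=U^Ty$, $\nu=1/(1+\lambda_f)$ and $y^*=\tilde y-(1-\nu)B_f\beta$. The vector $B_f\beta$ is the paired version of $Hy$. So, with $\mathcal R=\mathcal R(y)+\mathcal R(Hy)$,
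\[
B_g^Ty^*=1\{g=f\}\,\nu\beta+O(\mathcal R).
\]
Since $\lambda_f\nu=1-\nu$, it follows that $(I+J)y^*=\tilde y+O(\mathcal R)$. Therefore
\begin{equation}\label{eq:sigma}
\tilde y^T\Sigma\tilde y=|\tilde y|^2-(1-\nu)|\beta|^2+O(\mathcal R).
\end{equation}

To identify $\nu$, sum (\ref{eq:sigma}) over the columns $y$ of $U$. For these, $|\beta|=1$ and $|\tilde y|^2=1+O(\mathcal R)$. We get $\tr(B_fB_f^T\Sigma)=p\nu+O(p\bar{\mathcal R})$, where $\bar{\mathcal R}$ is the average of $\mathcal R$ over the columns. Lemma 4(a) and (b), applied separately to the cases $\lambda_f>0$ and $\lambda_f=0$, then give
\[
\nu=\min(1,a_f/p)+O(\eps+\bar{\mathcal R}).
\]

Next, $|v_f-\min(1,a_f/p)|\le\sqrt{2/p}$. Indeed, let $x$ have the $\chi_p^2$ law and put $a=\min(a_f,p)$. Integration by parts gives
\[
\E[(a-x)^2\mid x\le a]\le\E[(p-x)(a-x)\mid x\le a]=2\E[x\mid x\le a]\le2p,
\]
and $v_a\le v_f\le a/p$.

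Average over $\mathcal P$ given $\A$, using Step 2 and (\ref{eq:R}). We obtain
\[
\E[(y^TW_f)^2\mid\A]=1-(1-v_f)|U^Ty|^2+O(\delta+\sqrt{h\Omega}+h\Omega).
\]
The supremum over $f$ and $y$ gives $\Omega\le2+O(\delta+\sqrt{h\Omega}+h\Omega)$, so $\Omega\le3$. This proves (\ref{eq:goal}) with error $O(\delta)$. $\square$

\pf{Proof of Theorem 4}
The law of $Y=y^TW_f$ given $\A$ is symmetric. So it suffices to show that $\E[\cos\theta Y\mid\A]\to e^{-\theta^2/2}$ for each fixed $\theta$. Write $y_{\max}=\max_i|y_i|$, and let $C_\theta$ denote constants that depend only on $\theta$. We decrease $c_0$, if necessary, so that all the $O(\cdot)$ errors below tend to zero.

If $p\le h^{-c_1}$, repeat the proof of Lemma 2 with $\Phi=2+\cos\theta Y$. The only new term comes from $\Phi'''$, and it adds at most $C_\theta y_{\max}e^{-3\tau}\varphi(\tau)$ to the bound on $|\varphi'(\tau)|$. Since $Hy=0$, the variable $G_Y$ is standard normal and independent of $G_D$. The claim follows in this case.

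If $p>h^{-c_1}$, fix a good pairing compatible with $\A$, and let $\varphi(\theta)$ be the mean of $\cos(\theta\tilde y^Tz)$ under $\mu$. By Lemma 6, $\E[\cos\theta Y\mid\A,\mathcal P]=\varphi(\theta)+O(\delta)$. Apply (\ref{eq:ibp}) to $\sin(\theta\tilde y^Tz)$, multiply by $\tilde y_i$, and sum over $i$. With (\ref{eq:zt}) and (\ref{eq:four}), this gives
\[
\big|\varphi'(\theta)+\theta|\tilde y|^2\varphi(\theta)\big|\le C_\theta y_{\max}+O(\eps+|J\tilde y|),
\]
locally uniformly in $\theta$. Because $U^Ty=0$, we have $|J\tilde y|\lesssim\mathcal R(y)$, which is controlled by (\ref{eq:R}).

The estimate of $S$ in Step 3, with $b=0$ and $y_i$ in place of $u_i$, gives
\[
\E[(|\tilde y|^2-1)^2\mid\A]\le4y_{\max}^2+O(h).
\]
Hence $\varphi(\theta)\to e^{-\theta^2/2}$ in probability given $\A$, and the first assertion follows.

For the second assertion, $\hat\theta_f-\bar\theta_f=(2/n)(e+H\eta_0)^TW_f$ and $(1-R^2)\var(\hat\theta_f)=4|e|^2/\{n(n-1)\}$. By Theorem 2, the variance of $(H\eta_0)^TW_f$ given $\A$ is at most $2(v_f+\Delta)|H\eta_0|^2=o(|e|^2)$. Apply the first assertion to $y=e/|e|$. $\square$

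\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aida, S. and Stroock, D. (1994). Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \textit{Math. Res. Lett.} 1.
\item Boban, M., Li, A., and Oveis Gharan, S. (2026). Rank-1-perturbed trickledown theorems. arXiv:2609.13138.
\item Boudou, A.-S., Caputo, P., Dai Pra, P., and Posta, G. (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. \textit{J. Funct. Anal.} 232.
\item Branson, Z., Dasgupta, T., and Rubin, D. B. (2016). Improving covariate balance in $2^K$ factorial designs via rerandomization. \textit{Ann. Appl. Stat.} 10. Theorem numbers refer to arXiv:1511.01973.
\item Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.
\item Dasgupta, T., Pillai, N. S., and Rubin, D. B. (2015). Causal inference from $2^K$ factorial designs by using potential outcomes. \textit{J. R. Stat. Soc. B} 77.
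\item G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. \textit{Ann. Probab.} 19.
\item Guo, H., Spielman, D. A., and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.
\item Han, T. and Deng, K. (2026). Data-adaptive rerandomization for $2^K$ factorial designs. arXiv:2609.02078.
\item Harshaw, C., S\"avje, F., Spielman, D. A., and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \textit{J. Amer. Statist. Assoc.} 119.
\item Li, X., Ding, P., and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment--control experiments. \textit{Proc. Natl. Acad. Sci.} 115.
\item Li, X., Ding, P., and Rubin, D. B. (2020). Rerandomization in $2^K$ factorial experiments. \textit{Ann. Statist.} 48.
\item Mikulincer, D. and Sohn, Y. (2025). Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation. arXiv:2512.22803.
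\item Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \textit{Ann. Statist.} 40.
\item Stein, C. (1986). \textit{Approximate Computation of Expectations}. Institute of Mathematical Statistics.
\item Wang, S. (2026). Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.
\item Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \textit{Ann. Statist.} 50.
\end{list}

\end{document}
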